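\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}

\begin{document}

\title[An elementary proof of higher incoherence]{An elementary proof of the higher incoherence of $\Aut(F_n)$ and $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidussi proved that, for $n\geq 3$, the groups $\Aut(F_n)$ and $\Out(F_n)$ contain poly-free subgroups with a virtual algebraic fiber of type $\tF_m$ but not $\FP_{m+1}(\Q)$, where $m=2n-3$ and $m=2n-4$ respectively. We give a short proof in which the fibration is explicit and the finiteness properties of its fiber are read off from actions on trees. It uses no BNSR invariants, $L^2$--Betti numbers or Morse theory. The point is that each monodromy involved is a twist over a free factor on which the fibration vanishes.
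\end{abstract}

\maketitle

\section{Introduction}

A group has \emph{type $\tF_m$} if it has a classifying space with finite $m$--skeleton, and \emph{type $\tF$} if it has a finite one. In the terminology of \cite{KV23}, it is \emph{$m$--coherent} if type $\tF_m$ implies type $\tF_{m+1}$ for its subgroups. The standard failures of $m$--coherence, found by Stallings and Bieri \cite{St63,Bi76} in direct products of free groups, are \emph{algebraic fibers}, that is, finitely generated kernels of epimorphisms onto $\Z$. (An algebraic fiber of a finite index subgroup is called \emph{virtual}.) The groups $\Aut(F_n)$ and $\Out(F_n)$ have virtual cohomological dimension $2n-2$ and $2n-3$ \cite{CV86}, but a direct product of noncyclic free groups inside them has at most $2n-3$ and $2n-4$ factors \cite{HW20}. Direct products therefore leave the top degree undecided. That degree was settled in \cite{V23}, whose main result we reprove here.

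\begin{restatable}[Vidussi]{theorem}{mainthm}\label{thm:main}
Let $n\geq 3$.
\begin{enumerate}
\item $\Out(F_n)$ contains a poly-free group $F_2^{2n-4}\rtimes\FF$ of length $2n-3$ with a virtual algebraic fiber of type $\tF_{2n-4}$ but not $\FP_{2n-3}(\Q)$.
\item $\Aut(F_n)$ contains a poly-free group $F_n\rtimes(F_2^{2n-4}\rtimes\FF)$ of length $2n-2$ with a virtual algebraic fiber of type $\tF_{2n-3}$ but not $\FP_{2n-2}(\Q)$.
\end{enumerate}
Neither subgroup is a direct product of free groups. In particular, $\Out(F_n)$ fails to be $(2n-4)$--coherent and $\Aut(F_n)$ fails to be $(2n-3)$--coherent.
\end{restatable}

Here $\FF$ is a free subgroup of rank two of $\Aut(F_2)$. The proof in \cite{V23}, surveyed in \cite{KV24}, has three ingredients besides the embeddings. An invariant character on a finite index subgroup of $F_2$ is obtained from congruence subgroups or braid groups. The extension theorems of \cite{KV23}, which perturb characters using the openness of the BNSR invariants, then produce a fibration. Finally, $L^2$--Betti numbers limit the finiteness type of its fiber. A shortcut for the incoherence of $\Aut(F_n)$, recorded in \cite[Section 3]{V23}, relies on the same tools.

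We observe that no perturbation is needed. For a suitable choice of $\FF$, every monodromy that occurs preserves a free splitting whose vertex group is killed by the character. The fiber can then be described directly (Lemma \ref{lem:twist}), and one induction gives the positive and the negative finiteness statements for both groups. Apart from elementary facts about free groups, we use only Bass--Serre theory, the Mayer--Vietoris sequence, and the closure of type $\tF$ under extensions (see \cite{SW79,Ge08}).

The remaining ideas are borrowed, although we include their proofs. The embeddings are those of Bestvina--Kapovich--Kleiner \cite{BKK02}, and their use for this problem is due to \cite{V23}. The invariant character on an index two subgroup of $F_2$ was found by Kropholler--Walsh \cite[Section 6]{KW22} through a matrix computation; it comes from the infinite dihedral quotient, which appears in \cite[Corollary 1.6]{KV23}. The amalgam argument of Lemma \ref{lem:amalgam} goes back to Stallings and Bieri, and versions of it occur in \cite[Section 4]{KW22} and \cite[Corollary 1.2]{KV23}. Lemma \ref{lem:twist} is close in spirit to the way Cashen--Levitt \cite{CL16} use invariant splittings to study fibers of free-by-cyclic groups.

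\section{Twists and fibrations in $\Aut(F_2)$}\label{sec:twists}

Define two automorphisms of $F_2=\langle a,b\rangle$ by
\[
s\colon\ a\mapsto ab^2,\ \ b\mapsto b;\qquad\qquad t\colon\ a\mapsto a,\ \ b\mapsto ba^2 .
\]
They act on $H_1(F_2;\Z)$ as
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$,
and these matrices freely generate a free group \cite{Sa47}. Hence $\FF:=\langle s,t\rangle\leq\Aut(F_2)$ is free on $s,t$ and acts faithfully on $H_1(F_2;\Z)$.

Let $F=A*F(Y)$ be a finitely generated free group, where $F(Y)$ is free on a nonempty set $Y$. We say that a group $Q$ acts on $F$ by \emph{twists over $A$} if
\[
q(A)=A\quad\text{and}\quad q(y)\in AyA\qquad\text{for all } q\in Q,\ y\in Y .
\]
The action need not be faithful, nor trivial on $A$.

\begin{lemma}\label{lem:char}
Let $H\leq F_2$ be the index two subgroup of words of even length. There is an $\FF$--invariant homomorphism $\phi\colon H\to\Z$ which equals $1$ on every element of some basis of $H$. Each of $\langle s\rangle$ and $\langle t\rangle$ acts on $H$ by twists over a free factor killed by $\phi$.
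\end{lemma}

\begin{proof}
The Schreier basis of $H$ for the transversal $\{1,b\}$ is $\{b^2,ab^{-1},ba\}$. So $\{b^2,ab,ba\}$ is a basis, and by symmetry so is $\{a^2,ab,ba\}$. Put
\[
\phi(b^2)=0,\qquad \phi(ab)=1,\qquad \phi(ba)=-1 .
\]
Then $\phi$ equals $1$ on the basis $\{ab^{-1},ab,(ba)^{-1}\}$, and it kills $a^2=(ab)b^{-2}(ba)$. Now $s$ fixes $b^2$ and multiplies $ab$ and $ba$ on the right by $b^2$, while $t$ fixes $a^2$ and multiplies $ab$ and $ba$ on the right by $a^2$. Thus $s$ and $t$ preserve $H$ and $\phi$, and they act by twists over $\langle b^2\rangle$ and $\langle a^2\rangle$ respectively.
\end{proof}

Let now $\Gamma$ be any group with a homomorphism $\varphi\colon\Gamma\to\Z$. For $S\leq\Gamma$ write $S^0:=S\cap\ker\varphi$. We say that
\begin{itemize}
\item $S$ is \emph{tame} if $\varphi(S)=\Z$ and $S^0$ has type $\tF$;
\item $S$ has \emph{level $m$} if $\varphi(S)=\Z$, the group $S^0$ has type $\tF_m$, and $H_{m+1}(S^0;\Q)$ is infinite dimensional.
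\end{itemize}
In the second case $S^0$ is not of type $\FP_{m+1}(\Q)$, hence not of type $\tF_{m+1}$. A noncyclic free group $S$ with $\varphi(S)=\Z$ has level $0$, since $S^0$ is free of infinite rank.

Suppose that $\Gamma$ acts without inversions on a tree with at least one edge, and that $\varphi$ maps every edge stabilizer onto $\Z$. Then $\Gamma=\Gamma^0\,\Gamma_\sigma$ for the stabilizer $\Gamma_\sigma$ of any vertex or edge $\sigma$, so $\Gamma^0$ and $\Gamma$ have the same orbits. Consequently:
\begin{itemize}
\item[$(*)$] $\Gamma^0$ splits as a graph of groups with the same underlying graph as $\Gamma$, each vertex or edge group $\Gamma_\sigma$ being replaced by $\Gamma_\sigma^0$.
\end{itemize}
Recall also that a classifying space for a graph of groups is obtained from classifying spaces of the vertex groups by attaching, for each edge, a cylinder $X\times[0,1]$ on a classifying space $X$ of the edge group. The next two lemmas both follow from these facts.

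\begin{lemma}\label{lem:twist}
Let $\Gamma=F\rtimes Q$, where $Q$ acts on $F=A*F(Y)$ by twists over $A$, and suppose that $\varphi(A)=0$. If $Q$ is tame, then so is $\Gamma$.
\end{lemma}

\begin{proof}
View $F$ as a multiple HNN extension of $A$ over the trivial group, with stable letters $Y$. The Bass--Serre tree has vertex set $F/A$ and, for each $y\in Y$, one free $F$--orbit of oriented edges
\[
E_y=\{(gA,hA)\mid g^{-1}h\in AyA\}.
\]
The formula $fq\cdot gA=f\,q(g)A$ extends the action on vertices to $\Gamma$ and preserves each $E_y$. So $\Gamma$ acts on the tree without inversions, with the same finite quotient graph as $F$.

The stabilizer of the vertex $A$ is $A\rtimes Q$, and on this group $\varphi$ factors through the projection to $Q$. It contains the stabilizer $\Gamma_e$ of the edge $e=(A,yA)$. As $F$ acts simply transitively on $E_y$, the projection $\Gamma_e\to Q$ is an isomorphism. Hence $\varphi(\Gamma_e)=\Z$ and $\Gamma_e^0\cong Q^0$. By $(*)$, $\Gamma^0$ splits as a finite graph of groups with vertex group $A\rtimes Q^0$ and edge groups isomorphic to $Q^0$. These have type $\tF$, and therefore so does $\Gamma^0$.
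\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $\Gamma=N\rtimes F(Z)$ with $2\leq |Z|<\infty$, and suppose that $V_z:=N\rtimes\langle z\rangle$ is tame for every $z\in Z$. If $N$ has level $m$, then $\Gamma$ has level $m+1$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is the amalgam of the $V_z$ along $N$. By $(*)$, $\Gamma^0$ splits as a graph of groups with vertex groups $V_z^0$ and with $|Z|-1\geq1$ edge groups $N^0$. Choose finite classifying spaces for the $V_z^0$, and one with finite $m$--skeleton for $N^0$. An $i$--cell of the latter contributes an $(i+1)$--cell to each cylinder, so $\Gamma^0$ has type $\tF_{m+1}$. In the Mayer--Vietoris sequence
\[
H_{m+2}(\Gamma^0;\Q)\longrightarrow H_{m+1}(N^0;\Q)^{|Z|-1}\longrightarrow\bigoplus_{z\in Z}H_{m+1}(V_z^0;\Q)
\]
the middle term is infinite dimensional and the last is finite dimensional. So the first is infinite dimensional.
\end{proof}

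The simplest use of these lemmas recovers a result of Gordon \cite{Go04}, along the lines of \cite{KW22}, and shows the pattern of the general case.

\begin{corollary}
$\Aut(F_2)$ is not $1$--coherent.
\end{corollary}

\begin{proof}
Extend $\phi$ to $H\rtimes\FF\leq\Inn(F_2)\rtimes\FF\leq\Aut(F_2)$ by $s,t\mapsto1$. The groups $H\rtimes\langle s\rangle$ and $H\rtimes\langle t\rangle$ are tame by Lemmas \ref{lem:char} and \ref{lem:twist}. As $H$ has level $0$, Lemma \ref{lem:amalgam} shows that $H\rtimes\FF$ has level $1$.
\end{proof}

\section{Explicit fibrations in $\Aut(F_n)$ and $\Out(F_n)$}\label{sec:poly}

Fix $n\geq3$ and put $k=2n-4$. Write $F_n=\langle a,b,x_3,\dots,x_n\rangle$, and let $G:=F_2^k\rtimes\FF$, with $\FF$ acting diagonally. To $\kappa=(l_3,r_3,\dots,l_n,r_n;\mu)\in G$ associate the endomorphism
\[
\Phi_\kappa\colon\quad a\mapsto\mu(a),\qquad b\mapsto\mu(b),\qquad x_i\mapsto l_i^{-1}x_ir_i\quad(3\leq i\leq n)
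\]
of $F_n$. Maps are composed from right to left.

\begin{proposition}[Bestvina--Kapovich--Kleiner]\label{prop:bkk}
The map $\Phi$ is an action of $G$ on $F_n$ by twists over $\langle a,b\rangle$. It induces embeddings $G\leq\Out(F_n)$ and $F_n\rtimes G\leq\Aut(F_n)$.
\end{proposition}

\begin{proof}
The composite $\Phi_\kappa\Phi_{\kappa'}$ restricts to $\mu\mu'$ on $\langle a,b\rangle$ and sends $x_i$ to $(l_i\mu(l_i'))^{-1}x_i\,r_i\mu(r_i')$, so it equals $\Phi_{\kappa\kappa'}$. Since $\Phi_1$ is the identity, $\Phi$ is an action by automorphisms, and these are visibly twists over $\langle a,b\rangle$.

Suppose that $\Phi_\kappa$ is conjugation by $w\in F_n$. Then $\mu$ acts trivially on homology, so $\mu=1$. Thus $w$ commutes with $a$ and $b$, whence $w=1$ and $l_i=r_i=1$ for all $i$. So $G$ embeds in $\Out(F_n)$, and its preimage in $\Aut(F_n)$ is $\Inn(F_n)\rtimes\Phi(G)\cong F_n\rtimes G$.
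\end{proof}

The subgroups $H^k\rtimes\FF\leq G$ and $F_n\rtimes(H^k\rtimes\FF)\leq F_n\rtimes G$ have index $2^k$. Define $\varphi\colon F_n\rtimes(H^k\rtimes\FF)\to\Z$ as follows:
\begin{itemize}
\item on $F_n$, set $\varphi(a)=\varphi(b)=0$ and $\varphi(x_i)=1$;
\item on each of the $k$ copies of $H$, set $\varphi=\phi$;
\item on $\FF$, set $\varphi(s)=\varphi(t)=1$.
\end{itemize}
This is a homomorphism, because $G$ preserves $\varphi|_{F_n}$ and $\FF$ preserves $\phi$. Consider the chain of subgroups
\[
Q_j:=H^j\quad(0\leq j\leq k),\qquad Q_{k+1}:=H^k\rtimes\FF ,
\]
where $H^j$ is the product of the first $j$ factors.

\begin{lemma}\label{lem:level}
For $1\leq j\leq k+1$, the group $Q_j$ has level $j-1$ and the group $F_n\rtimes Q_j$ has level $j$.
\end{lemma}

\begin{proof}
For $0\leq j<k$ let $Z_j$ be a basis of the $(j+1)$st copy of $H$ on which $\phi$ equals $1$, and let $Z_k=\{s,t\}$. For $0\leq j\leq k$ we then have
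\begin{equation}\label{eq:chain}
Q_{j+1}=Q_j\rtimes F(Z_j),\qquad F_n\rtimes Q_{j+1}=(F_n\rtimes Q_j)\rtimes F(Z_j).
\end{equation}

We claim that $Q_j\rtimes\langle z\rangle$ is tame for all $z\in Z_j$. If $j<k$, this group is $H^j\times\langle z\rangle$ with $\varphi(z)=1$, so the kernel of $\varphi$ on it is isomorphic to $H^j$, which has type $\tF$. If $j=k$, start from the tame group $\langle z\rangle$ and add the copies of $H$ one at a time. In
\[
H^{i+1}\rtimes\langle z\rangle=H\rtimes(H^i\rtimes\langle z\rangle)
\]
the action on the new copy factors through $\langle z\rangle$, so by Lemma \ref{lem:char} it is by twists over a free factor killed by $\varphi$. Lemma \ref{lem:twist} thus preserves tameness at each step, and the claim follows.

As $G$ acts on $F_n$ by twists over $\langle a,b\rangle\leq\ker\varphi$, Lemma \ref{lem:twist} shows that $F_n\rtimes(Q_j\rtimes\langle z\rangle)$ is tame as well. By Lemma \ref{lem:amalgam}, each extension in \eqref{eq:chain} therefore raises the level by one. The free groups $Q_1=H$ and $F_n\rtimes Q_0=F_n$ have level $0$, and the statement follows by induction.
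\end{proof}

We can now deduce the theorem stated in the Introduction.

\mainthm*

\begin{proof}
Take the subgroups $G$ and $F_n\rtimes G$ of Proposition \ref{prop:bkk}, which by construction are poly-free of lengths $2n-3$ and $2n-2$. By Lemma \ref{lem:level} with $j=k+1=2n-3$, their finite index subgroups $Q_{k+1}$ and $F_n\rtimes Q_{k+1}$ have levels $2n-4$ and $2n-3$. The kernels of $\varphi$ on these subgroups are the required fibers.

It remains to exclude direct products. The relations $sas^{-1}=ab^2$ and $tbt^{-1}=ba^2$ hold for every copy of $F_2$, including $\langle a,b\rangle\leq F_n$, so all these copies have finite image in the abelianization. Hence $b_1(G)\leq 2<2n-3$ and $b_1(F_n\rtimes G)\leq n<2n-2$. The two fibers have nonzero homology in degrees $2n-3$ and $2n-2$, so both $G$ and $F_n\rtimes G$ have cohomological dimension greater than their first Betti number. This cannot happen for a direct product of free groups.
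\end{proof}

\begin{remarks}
\begin{enumerate}
\item The smaller values of $j$ in Lemma \ref{lem:level} give the lower degrees too. Thus there is a subgroup of type $\tF_m$ with infinite dimensional $H_{m+1}(-;\Q)$ in $\Aut(F_n)$ for every $1\leq m\leq 2n-3$, and in $\Out(F_n)$ for every $1\leq m\leq 2n-4$.
\item In \cite{V23}, $\FF$ is a possibly different lift to $\Aut(F_2)$ of the same group of matrices. Composing $\mu$ with conjugation by $c\in F_2$ has the same effect on the outer class of $\Phi_\kappa$ as replacing each $(l_i,r_i)$ by $(l_ic,r_ic)$. The image of $G$ in $\Out(F_n)$ is therefore independent of the lift, and the poly-free subgroups above are exactly those of \cite{V23}.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{BKK02}

\bibitem[BKK02]{BKK02} M. Bestvina, M. Kapovich and B. Kleiner, \emph{Van Kampen's embedding obstruction for discrete groups}, Invent. Math. 150 (2002), 219--235.

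\bibitem[Bi76]{Bi76} R. Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

\bibitem[CL16]{CL16} C. H. Cashen and G. Levitt, \emph{Mapping tori of free group automorphisms, and the Bieri--Neumann--Strebel invariant of graphs of groups}, J. Group Theory 19 (2016); arXiv:1412.8582.

\bibitem[CV86]{CV86} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem[Ge08]{Ge08} R. Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem[Go04]{Go04} C. McA. Gordon, \emph{Artin groups, $3$--manifolds and coherence}, Bol. Soc. Mat. Mexicana (3) 10 (2004), 193--198.

\bibitem[HW20]{HW20} C. Horbez and R. D. Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, Trans. Amer. Math. Soc. 373 (2020), 2699--2742.

\bibitem[KV23]{KV23} D. H. Kochloukova and S. Vidussi, \emph{Higher dimensional algebraic fiberings of group extensions}, J. Lond. Math. Soc. (2) 108 (2023); arXiv:2205.05246.

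\bibitem[KV24]{KV24} D. H. Kochloukova and S. Vidussi, \emph{Finiteness properties of algebraic fibers of group extensions}, with an appendix by M. Boggi, arXiv:2404.01447.

\bibitem[KW22]{KW22} R. P. Kropholler and G. S. Walsh, \emph{Incoherence and fibering of many free-by-free groups}, Ann. Inst. Fourier 72 (2022), 2385--2397.

\bibitem[Sa47]{Sa47} I. N. Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR 57 (1947), 657--659.

\bibitem[SW79]{SW79} P. Scott and C. T. C. Wall, \emph{Topological methods in group theory}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, 1979, 137--203.

\bibitem[St63]{St63} J. Stallings, \emph{A finitely presented group whose $3$--dimensional integral homology is not finitely generated}, Amer. J. Math. 85 (1963), 541--543.

\bibitem[V23]{V23} S. Vidussi, \emph{Higher incoherence of the automorphism groups of a free group}, arXiv:2311.05118.

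\end{thebibliography}

\end{document}
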